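# Werner's measure by symmetry: short proofs of the Chavez–Pickrell theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavez and Pickrell proved that the Riemann map of a Werner loop satisfies $\int|u_n|^2d\nu_0=1/(n+1)$, and they gave a new proof that Werner's measure is unique. They derived both results from an infinitesimal action of the Witt algebra. We derive each from a single symmetry: the moment formula by exchanging two points inside a loop, and uniqueness by exchanging two nested loops in an annulus. The uniqueness proof needs finite mass on only one annulus. We also give a short direct proof of infinitesimal invariance.

## 1. Statements and earlier work

### Setting

A *loop* in a Riemann surface $S$ is a subset homeomorphic to a circle. Loops carry the Borel σ-field of the Vietoris (Hausdorff) topology. A *restriction family* assigns to each $S$ a measure $\mu_S$ on its loops, so that
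$$\mu_{S'}(\varphi E)=\mu_S(E)$$
for every conformal embedding $\varphi:S\to S'$ and every Borel set $E$ of loops in $S$. Write $\mu=\mu_{\mathbb C}$, and let $\mu_0$ be its restriction to loops surrounding $0$. For $R>1$, let $X_R$ be the set of loops in $A_R=\{1<|z|<R\}$ that surround $0$.

For $\gamma$ surrounding $0$, write the Riemann map from the unit disc $\mathbb D$ onto the inside of $\gamma$ as
$$f_\gamma=\rho_0u,\qquad \rho_0>0,\qquad u(z)=u_\gamma(z)=\sum_{n\ge0}u_nz^{n+1},\quad u_0=1.$$
Put $\rho_\infty(\gamma)=1/\rho_0(1/\gamma)$, $\;l_n(\gamma)=u_n(1/\gamma)$ and $\|\gamma\|=\max_{z\in\gamma}|z|$. Werner's nontriviality condition, as stated in [CP], is
$$0<\mu_0(a\le\|\gamma\|<b)<\infty\quad\text{for some }0<a<b.\tag{N}$$

Suppose that $\mu$ is dilation invariant and satisfies (N). For a Borel set $E$ of maps $u$, the measure $J\mapsto\mu_0(u\in E,\ \|\gamma\|\in J)$ on $(0,\infty)$ is locally finite and dilation invariant. It therefore equals $\nu_0(E)\,dr/r$, and this defines a finite nonzero measure $\nu_0$. For fixed $u$, the sizes $\|\gamma\|$, $\rho_0$ and $\rho_\infty$ are proportional, so
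$$d\mu_0=d\nu_0(u)\,\frac{d\|\gamma\|}{\|\gamma\|}=d\nu_0(u)\,\frac{d\rho_0}{\rho_0}=d\nu_0(u)\,\frac{d\rho_\infty}{\rho_\infty}.\tag{1}$$
As in [CP], whenever $\nu_0$ appears we normalize it to have mass one.

### Results

**Theorem A** (moment formula; [CP, Theorem 1.7]). *Let $\mu$ be any measure on loops in $\mathbb C$ that is invariant under translations and dilations and satisfies (N), for instance Werner's measure. Then*
$$\int|u_n|^2\,d\nu_0=\frac1{n+1}\qquad(n\ge0).$$

**Theorem B** (uniqueness; [CP, §6.4]). *Up to a positive factor, there is at most one nonzero restriction family such that $\mu(X_R)<\infty$ for some $R>1$.*

By scaling, this covers the families satisfying (N), as well as the "locally finite" families of [CP].

A *test function* is a finite sum of terms $p\cdot\chi(\rho_0,\rho_\infty)$, where $p$ is a polynomial in the $u_n,\bar u_n,l_n,\bar l_n$ and $\chi\in C_c^\infty((0,\infty)^2)$. For a Laurent polynomial $v$, let $\psi_t$ be the local flow of $\dot z=v(z)$ on $\mathbb C\setminus\{0\}$, and put $L_vF(\gamma)=\frac d{dt}\big|_{t=0}F(\psi_t\gamma)$.

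**Theorem C** (infinitesimal invariance; [CP, Proposition 5.1]). *If $F$ is a test function, so is $L_vF$. For every restriction family satisfying (N), $\int L_vF\,d\mu_0=0$.*

The complex Witt operators of [CP] are linear combinations of $L_v$ and $L_{iv}$, so they are included. The existence of a family satisfying (N) is Werner's theorem [W]. It is quoted in [CP], and our three proofs do not use it.

### Earlier proofs

Chavez and Pickrell deduce Theorem C from the variational formulas of Duren and Schiffer [DS]. To obtain Theorem A, they remove the cutoffs, pass from $\mu_0$ to $\nu_0$, and solve a recursion. For Theorem B, they determine all joint moments using the irreducibility of Verma modules. Baverez–Jego [BJ] and Gordina–Qian–Wang [GQW] extended the infinitesimal method to SLE loop measures. Uniqueness is proved in [BJ] for every central charge $c\le1$, and by Cai–Gao [CG], using loop soups, for $0<c\le1$.

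Under (N), uniqueness is due to Werner [W], who used Loewner theory. The simplest earlier proof I know is Bauer's [Ba, §3]. It has three steps:

1. A limiting argument computes the mass of the loops that surround a point and stay in one simply connected domain but leave a smaller one.
2. Inclusion–exclusion over countably many crosscuts recovers the masses of annuli.
3. A π-system argument and a covering by annuli finish the proof.

The weaker hypothesis in Theorem B comes from [CP]. The proof there asserts that this hypothesis makes $\nu_0$ finite, and refers to an earlier argument that invokes (N). We do not need that assertion.

### What is new

The three proofs below are independent of one another.

- **Theorem A** follows from one change of variables and Tonelli's theorem. It needs no variational formula, integration by parts, cutoff or recursion.
- **Theorem B** keeps only the routine third step of Bauer's proof. The first two are replaced by the fact that an annulus has a conformal involution exchanging its ends. No mass is computed, which is why (N) is unnecessary. Unlike Werner's argument, ours needs invariance under conformal maps of annuli, which is part of the hypothesis.
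- **Theorem C** follows from a short direct derivation of the classical variational formula. Such a derivation is asked for in [CP, §4.4].

The proof of Theorem A is an instance of the mass transport principle (see [BLPS]). It can be viewed as an integrated form of the use of infinitesimal translations in [CP]. The proof of Theorem B is modelled on the Fubini proof of the uniqueness of Haar measure. Nested loops and inversion are combined for another purpose in [KW], and Xie [X, §1.3] suggests testing an unknown loop measure against the SLE loop measure.

### Measurability

The Borel σ-field on planar loops is generated by the events "$\gamma$ meets $D$", for open discs $D$. The conditions "$x\notin\gamma$" and "$x$ is outside $\gamma$" are open in $(\gamma,x)$, so "$x$ is inside $\gamma$" is Borel. On this last set, $f_{\gamma-x}$ is continuous in $(\gamma,x)$ by Carathéodory's kernel theorem.

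## 2. Proof of Theorem A: exchange two points

Fix $0<t<1$. Write $x\sim_\gamma y$ if some conformal map $f$ of $\mathbb D$ onto the inside of $\gamma$ has $f(0)=x$ and $f(z)=y$ with $|z|<t$. This relation is symmetric, because an automorphism of $\mathbb D$ exchanges $0$ and $z$. The same automorphism shows that the conformal radius $r_\gamma(x)=\rho_0(\gamma-x)$ satisfies
$$r_\gamma(f(z))=|f'(z)|(1-|z|^2).$$

Choose a Borel function $h\ge0$ with $\int_0^\infty h(r)\,r\,dr=1$, and set
$$m(x,y)=\int_{\{\gamma\,:\,x\sim_\gamma y\}}h(r_\gamma(x))\,d\mu(\gamma).$$
Translation invariance gives $m(0,x)=m(-x,0)$. Hence
$$\int_{\mathbb C}m(0,x)\,d^2x=\int_{\mathbb C}m(x,0)\,d^2x.\tag{2}$$

Both sides involve only the σ-finite measure $\mu_0$. Apply Tonelli's theorem and (1) with $r=\rho_0$, and substitute $x=ru(z)$, so that $d^2x=r^2|u'(z)|^2d^2z$. The left side of (2) becomes
$$\int d\nu_0\int_{|z|<t}|u'(z)|^2\int_0^\infty h(r)\,r\,dr\;d^2z=\pi\sum_{n\ge0}(n+1)\,t^{2n+2}\int|u_n|^2d\nu_0 .$$
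Since $\int_0^\infty h(\lambda r)\,r\,dr=\lambda^{-2}$ for $\lambda>0$, the right side becomes
$$\int d\nu_0\int_{|z|<t}|u'(z)|^2\int_0^\infty h\big(r|u'(z)|(1-|z|^2)\big)\,r\,dr\;d^2z=\int_{|z|<t}\frac{d^2z}{(1-|z|^2)^2}=\pi\sum_{n\ge0}t^{2n+2}.$$
Comparing the coefficients of $t^{2n+2}$ proves the theorem. ∎

## 3. Proof of Theorem B: exchange two loops

We use two classical facts about annuli.

**(F1)** Every loop in a Riemann surface has a collar, that is, a neighbourhood homeomorphic to $S^1\times(-1,1)$ in which the loop is $S^1\times\{0\}$. A collar is conformally equivalent to some $\{a<|z|<b\}$ with $0\le a<b\le\infty$.

**(F2)** If $K,K'$ are disjoint nondegenerate continua in the sphere, then exactly one component $B$ of the complement of $K\cup K'$ is doubly connected. It is conformally equivalent to some $A_s$ with $s<\infty$. The loops separating $K$ from $K'$ are exactly the noncontractible loops of $B$.

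Write $\alpha\prec\beta$ if the loop $\alpha$ lies in the open inside of $\beta$.

**Lemma 1** (exchange). *Suppose $\mu,\mu'$ come from restriction families and are finite on $X_R$. Then $\mu\otimes\mu'=\mu'\otimes\mu$ as measures on*
$$N=\{(\alpha,\beta)\in X_R\times X_R:\alpha\prec\beta\}.$$

*Proof.* The set $N$ is Borel: it consists of the disjoint pairs for which some rational point is outside $\alpha$ and inside $\beta$.

Let $K_0=\{|z|\le1\}$ and $K_\infty=\{|z|\ge R\}\cup\{\infty\}$. For continua $K\supset K_0$ and $K'\supset K_\infty$, let $N(K,K')$ be the set of pairs in $N$ for which both loops avoid $K\cup K'$. These sets include $N$. They form a π-system, since
$$N(K_1,K_1')\cap N(K_2,K_2')=N(K_1\cup K_2,\,K_1'\cup K_2').$$

*The two measures agree on each $N(K,K')$.* If this set is nonempty, then $K$ and $K'$ are disjoint. By (F2), it consists of the pairs $\alpha\prec\beta$ of noncontractible loops in an annulus $B\cong A_s$. The involution $w\mapsto s/w$ of $A_s$, transported to $B$, is conformal, so it preserves both $\mu$ and $\mu'$ on loops in $B$. It exchanges the ends of $B$, so it reverses $\prec$. Thus, among noncontractible loops of $B$,
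$$(\mu\otimes\mu')\{\alpha\prec\beta\}=(\mu\otimes\mu')\{\beta\prec\alpha\}=(\mu'\otimes\mu)\{\alpha\prec\beta\}.$$

*The sets $N(K,K')$ generate the Borel σ-field of $N$.* Let $z$ be a rational point. In $N$, the event "$z$ is inside $\alpha$" is the union of the sets $N(K_0\cup P,K_\infty)$, where $P$ ranges over the countably many polygonal paths from $0$ to $z$ with rational vertices. Likewise, "$z$ is outside $\beta$" is the union of the sets $N(K_0,K_\infty\cup P)$, where $P$ now starts at a fixed rational point of $K_\infty$.

By the Jordan curve theorem, $\alpha$ meets an open disc exactly when some, but not all, rational points of the disc are inside $\alpha$. The same holds for $\beta$ with "outside" in place of "inside". So these events generate the σ-field.

Both measures are finite, and the π–λ theorem finishes the proof. ∎

The next lemma is the usual covering by annuli, as in [W] and [Ba], except that we take the annuli thin.

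**Lemma 2** (covering). *Two restriction families that agree on the Borel subsets of one $X_R$ are equal.*

*Proof.* Let $\gamma$ be a loop in $S$. By (F1), we may identify a collar of $\gamma$ with a domain in $\mathbb C\setminus\{0\}$ in which $\gamma$ surrounds $0$. Take smaller collars $B_n$ whose compact closures decrease to $\gamma$.

Some $B_n$ is conformally equivalent to $A_s$ with $s\le R$. Otherwise there would be conformal embeddings $A_R\to B_n$ sending the circle $|z|=\sqrt R$ to loops surrounding $0$. By Montel's theorem, a subsequence converges locally uniformly. The limit takes values in $\gamma$, so by the open mapping theorem it is a nonzero constant. This is impossible, since the image loops surround $0$.

Hence the sets $\varphi(X_s)$, with $s\le R$ and $\varphi:A_s\to S$ a conformal embedding, cover all loops in $S$. Each corresponds to an open set in the space of parametrized loops with the uniform topology. That space is separable and metrizable, so countably many of these sets suffice. The two families agree on the Borel subsets of each, by conformal restriction. ∎

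*Proof of Theorem B.* Take two families as in the theorem, and choose $s>1$ so that $\mu$ and $\mu'$ are both finite on $X_{s^2}$. Let $Z=sX_s$, the set of loops in $\{s<|z|<s^2\}$ surrounding $0$.

Lemma 2, applied with the zero family, shows that $\mu(Z)=\mu(X_s)>0$. Likewise $\mu'(Z)>0$. Every loop of $X_s$ lies inside every loop of $Z$, so Lemma 1 gives
$$\mu(E)\,\mu'(Z)=\mu'(E)\,\mu(Z)\qquad\text{for all Borel }E\subset X_s.$$
Thus $\mu'=c\mu$ on $X_s$, where $c=\mu'(Z)/\mu(Z)\in(0,\infty)$. By Lemma 2, $\mu'_S=c\mu_S$ for every $S$. ∎

## 4. Proof of Theorem C

Fix $\gamma$ surrounding $0$. Put $f=f_\gamma$, $f_t=f_{\psi_t\gamma}$, and
$$q=\frac{v(f)}{zf'}=\sum_n q_nz^n\qquad(0<|z|<1).$$
We first show that, coefficient by coefficient,
$$\frac{d}{dt}\Big|_{t=0}f_t=zf'\cdot\Big(\operatorname{Re}q_0+\sum_{n\ge1}(q_n+\overline{q_{-n}})z^n\Big).\tag{3}$$
This is the formula of [DS] in the form given in [CP, §4.4]. Comparing $f_t$ with $f$ near the unit circle, as we do, is a classical device from the Schiffer–Goluzin variational method.

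For small $t$, the function $g_t=f_t^{-1}\circ\psi_t\circ f$ is holomorphic and nonvanishing on $\{1/4<|z|<1\}$, and $|g_t(z)|\to1$ as $|z|\to1$. By the kernel theorem, as $t\to0$ we have $f_t\to f$ locally uniformly, and $g_t(z)\to z$ uniformly on $C=\{|z|=1/2\}$.

So $g_t=ze^{k_t}$, with $k_t$ holomorphic on that annulus and $k_t\to0$ uniformly on $C$. Since $\operatorname{Re}k_t(z)\to0$ as $|z|\to1$, the Laurent coefficients $a_n$ of $k_t$ satisfy $a_n=-\overline{a_{-n}}$.

Expanding $f_t(ze^{k_t})=\psi_t(f(z))$ gives, uniformly on $C$,
$$\frac{f_t-f}{zf'}+(1+o(1))\,k_t=tq+O(t^2).\tag{4}$$
Consider the real-linear operator
$$\Pi\Big(\sum_n a_nz^n\Big)=i\operatorname{Im}a_0+\sum_{n\ge1}\big(a_{-n}z^{-n}-\overline{a_{-n}}\,z^n\big).$$
It is bounded on $L^2(C)$, because $|z|<1$ on $C$, and it fixes $k_t$. It annihilates the first term of (4), which is holomorphic in $\mathbb D$ and real at $0$.

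Applying $\Pi$ to (4) gives $k_t=t\Pi q+o(\|k_t\|_2)+O(t^2)$, so $k_t=t\Pi q+o(t)$ in $L^2(C)$. Then (4) gives $(f_t-f)/t\to zf'\cdot(q-\Pi q)$ in $L^2(C)$, which is (3).

Each $q_n$ is a polynomial in $\rho_0^{\pm1}$ and the $u_j$. By (3), $L_v\rho_0$ and $L_vu_n$ are polynomials in $\rho_0^{\pm1},u_j,\bar u_j$. Conjugating by $z\mapsto1/z$ gives the corresponding statement for $\rho_\infty$ and $l_n$. Hence $L_vF$ is a test function.

We finish as in [CP]. Test functions are bounded, because the normalized univalent functions form a compact family. Koebe's quarter theorem gives $\rho_0/4\le|z|\le4\rho_\infty$ on $\gamma$. So $F$ and $L_vF$ vanish unless $\gamma$ lies in a fixed compact annulus $Q$.

Choose an annulus $A=\{\delta<|z|<1/\delta\}$ containing $Q$. For small $t$, the map $\psi_t$ embeds $A$ conformally, preserves the property of surrounding $0$, and satisfies $\psi_t(A)\supset Q$. Conformal restriction therefore gives
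$$\int_{\{\gamma\subset A\}}F(\psi_t\gamma)\,d\mu_0=\int F\,d\mu_0.$$
The domain on the left has finite mass by (1), and the integrand has the bounded $t$-derivative $(L_vF)(\psi_t\gamma)$. Differentiating at $t=0$ proves the theorem. ∎

## 5. Two complements

**Mixed moments.** In [CP, §6.2], Theorem A is extended to
$$\int P(u)\,\bar u_n\,d\nu_0=\frac1{n+1}\qquad\text{for }P(u)=\prod_j u_j^{p_j},\quad\sum_j jp_j=n.$$
The argument of Section 2 also proves this, provided that $\mu$ is rotation invariant as well.

Put $u^\lambda(w)=u(\lambda w)/\lambda$ and $H(u,z)=P(u)z^n/u'(z)$. The function $H$ is bounded for $|z|<t$, and it is unchanged by the rotations $(u,z)\mapsto(u^\lambda,z/\lambda)$ with $|\lambda|=1$. Insert the factor $H\big(u_{\gamma-x},f_{\gamma-x}^{-1}(y-x)\big)$ into the definition of $m(x,y)$. Then (2) still holds, and the integrals converge absolutely.

For $x=ru(z)$ and $y=0$, the argument of $H$ is a rotation of $(T_zu,-z)$, where
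$$T_zu(w)=\frac{u\big(\frac{w+z}{1+\bar zw}\big)-u(z)}{u'(z)(1-|z|^2)},\qquad (T_zu)'(-z)=\frac1{u'(z)(1-|z|^2)^2}.$$
After the $r$-integration, (2) therefore reads
$$\int_{|z|<t}z^n\int P(u)\,\overline{u'(z)}\,d\nu_0\,d^2z=\int_{|z|<t}(-z)^n\int P(T_zu)\,u'(z)\,d\nu_0\,d^2z.$$
The left side equals $\pi t^{2n+2}\int P\,\bar u_n\,d\nu_0$.

On the right, rotation invariance lets us replace $u$ by $u^\lambda$ and average over $|\lambda|=1$. The function $\lambda\mapsto P(T_zu^\lambda)\,u'(\lambda z)$ is holomorphic for $|\lambda z|<1$, so its average is its value at $\lambda=0$. There $u^0(w)=w$ and $T_zu^0(w)=w/(1+\bar zw)$, so the value is $(-\bar z)^n$. The right side is thus $\int_{|z|<t}|z|^{2n}d^2z=\pi t^{2n+2}/(n+1)$, as required.

**Werner's constant.** The constant $c_W$ of [CP, §7.2] satisfies, by definition, $\mu_0(1\le\|\gamma\|<R)=c_W\log R$. The bound $c_W\ge1$ is proved there. The first equality in (1) shows that $c_W=1$.
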